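# A short proof of duality in differential orbifold K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Schick proved that the intersection pairing on the differential K-theory of a closed K-oriented global quotient orbifold is non-degenerate. We give a short proof that works for every multiplicative differential extension of equivariant K-theory and every additive extension of the integral of forms. The key lemma says that a flat class annihilated by all torsion classes is topologically trivial.

## 1. Introduction

Let $G$ be a finite group and $M$ a closed $G$-manifold such that $f\colon[M/G]\to[*/G]$ has a differential K-orientation. Bunke and Schick [BS] construct the differential K-theory ring of $[M/G]$ and the pairing
$$(x,y)\longmapsto \operatorname{Tr}_G\bigl(\hat f_!(xy)\bigr)^1\in\mathbb C/\mathbb Z .$$
Their main theorem [BS, Theorem 4.15] says that this pairing is non-degenerate. For a real orientation, so is its $\mathbb R/\mathbb Z$-valued restriction to the real subfunctor.

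**Previous work.** Duality of this kind is due to Harvey, Lawson and Zweck [HLZ] for ordinary differential cohomology, and to Freed, Moore and Segal [FMS] for non-equivariant differential K-theory. Their argument reduces the problem to flat classes. For the orbifold theorem, the only proof I know is that of [BS, §§4.2–4.3]. It identifies the flat classes with K-theory with $\mathbb C/\mathbb Z$ coefficients, using:

1. Poincaré duality in equivariant Kasparov theory;
2. a comparison, through $G$-spectra, of two cohomology theories with $\mathbb C/\mathbb Z$ coefficients;
3. the differential push-forward in families, with its functoriality, base change and projection formula;
4. the non-equivariant identification of the flat theory, from their earlier papers.

The third item rests on adiabatic limits of eta forms. Liu [L] later supplied detailed analysis for a modified model. In the homotopy-theoretic models [O, SV] the flat theory is known essentially by construction. However, the equivariant uniqueness theorem that would compare the models is listed as open in [BS] and [L].

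**What is new.** The proof below uses none of these four ingredients. It has three steps.

- The radical of the pairing is a $K_G(M)$-module of flat classes. It contains no nonzero topologically trivial class.
- The torsion ideal $T\subset K_G(M)$ is nilpotent. So a nonzero radical would contain a nonzero class $u$ with $Tu=0$.
- A flat class with $Tu=0$ is topologically trivial (Lemma 4).

The last step does not involve the pairing. We therefore never compute the push-forward of a topologically non-trivial differential class. The result is also more general than that of [BS], since it holds for any model and any choice of integral.

Testing torsion with a Moore space is an idea from [BS], and the nilpotence argument is classical [S]. The topological duality we need is a form of Poincaré duality [K] combined with the universal coefficient theorem [JL]. We prove it directly in §5. From [BS] we take only the construction of the ring and the pairing that their theorem is about.

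## 2. Setting and statement

### Notation and classical facts

Let $\mathbb F$ be $\mathbb C$ or $\mathbb R$. For a locally compact $G$-space $X$, write $K(X)=K^0_G(X)\oplus K^1_G(X)$ for equivariant K-theory with compact supports [S]. Write $k(X)$ for the non-equivariant theory.

For a compact $G$-manifold $X$, possibly with boundary, let $\Omega(X)$ be the algebra of $G$-invariant complex forms $\omega=(\omega_g)$ on $\bigsqcup_{g\in G}X^g$. If $\mathbb F=\mathbb R$, we also require $\omega_{g^{-1}}=\overline{\omega_g}$. Let $H(X)$ be the cohomology of $\Omega(X)$.

Fix a closed $G$-manifold $M$ of dimension $m$. (Components of different dimensions are treated separately.) Fix a differential K-orientation of $M$. It is represented by an equivariant $\mathrm{Spin}^c$ structure, an invariant metric and connection, and an odd form $\sigma$ on the fixed sets.

Besides the formal properties of K-theory, we use four classical facts.

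**(C1) Chern character** ([BC]; see [O, §2.1] for the real form). For a compact $G$-manifold $X$, the group $K(X)$ is finitely generated, and $\operatorname{ch}\colon K(X)\otimes\mathbb F\to H(X)$ is a ring isomorphism.

**(C2) Thom isomorphism and Gysin maps** [A, AS, BOSW]. Let $Q$ be a locally compact space with trivial action. Compose the Gysin map $K(Q\times M)\to K(Q)=k(Q)\otimes\operatorname{Rep}(G)$ with the multiplicity of the trivial representation. This gives
$$\tau\colon K(Q\times M)\to k(Q),$$
which commutes with exterior products by classes on parameter spaces. For $Q$ a point we get $\tau\colon K(M)\to\mathbb Z$.

Let $B$ be a small open metric ball about a point with stabilizer $\Gamma$. Then $K(G\cdot B)=K_\Gamma(B)$ is free over $\operatorname{Rep}(\Gamma)$ on the Thom class $\lambda$. After extension by zero,
$$\tau(\rho\lambda)=\dim\rho^\Gamma .$$
This formula is Frobenius reciprocity, since Gysin maps are functorial and the Gysin map of $G/\Gamma\to *$ is induction.

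**(C3) Fixed point formula** [AS; BGV, Chapter 6]. For $x\in K(M)$, the character at $g$ of the Gysin image of $x$ is $\int_{M^g}\hat A^c_g\wedge\operatorname{ch}_g x$. Here $\hat A^c$ is a closed, even, invariant form with values in the orientation line. Its degree-zero part has absolute value $\det(1-g|_N)^{-1/2}$, where $N$ is the normal bundle of $M^g$.

**(C4) Triangulation** [I]. The manifold $M$ is $G$-homeomorphic to a finite simplicial complex with a simplicial action.

Define
$$\int\omega=\frac1{|G|}\sum_{g\in G}\int_{M^g}(\hat A^c_g-d\sigma_g)\wedge\omega_g .$$
If $\mathbb F=\mathbb R$, we assume that the orientation is real, so that $\int$ is real-valued on $\Omega(M)$. The functional $\int$ vanishes on exact forms. Averaging (C3) over $G$ gives
$$\int\operatorname{ch}x=\tau(x). \tag{1}$$

### Differential extensions

A *multiplicative differential extension* of $K$ is a contravariant functor $\hat K$ from compact $G$-manifolds, possibly with boundary, to $\mathbb Z/2$-graded-commutative rings. It comes with natural graded ring homomorphisms $I\colon\hat K\to K$ and $R\colon\hat K\to\Omega_{d=0}$, and a natural odd additive map $a\colon\Omega/\operatorname{im}d\to\hat K$. These satisfy the usual axioms:

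- **(D1)** The sequence $K\xrightarrow{\operatorname{ch}}\Omega/\operatorname{im}d\xrightarrow{a}\hat K\xrightarrow{I}K\to0$ is exact.
- **(D2)** $Ra=d$, and $[Rx]=\operatorname{ch}Ix$.
- **(D3)** $a(\omega)\,x=a(\omega\wedge Rx)$.

Let $U=\ker R$ be the group of *flat* classes. The axioms have three immediate consequences.

- If a closed form $\eta$ represents $\operatorname{ch}y$, then $y$ has a lift $\hat y$ with $R\hat y=\eta$. Indeed, any lift can be corrected by a class $a(\omega)$.
- The subgroup $U\cap\ker I$ equals $a(H)\cong H/\operatorname{ch}K$, and $I(U)$ is the torsion subgroup of $K$.
- The group $U$ is a $K$-module by $yu:=\hat yu$. By (D3), this does not depend on the lift $\hat y$.

An *integral* is any homomorphism $\ell\colon\hat K(M)\to\mathbb F/\mathbb Z$ that vanishes in degree $m$ and satisfies
$$\ell(a(\omega))=\int\omega \mod\mathbb Z. \tag{2}$$

**Theorem 1.** *Let $\hat K$ be a multiplicative differential extension and $\ell$ an integral.*

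*(a) The map $\Phi\colon U(M)\to\operatorname{Hom}(K(M),\mathbb F/\mathbb Z)$ given by $\Phi(u)(y)=\ell(yu)$ is an isomorphism.*

*(b) The pairing $(y,x)\mapsto\ell(yx)$ on $\hat K(M)$ is non-degenerate in each variable.*

*(c) A homomorphism $\chi\colon\hat K(M)\to\mathbb F/\mathbb Z$ has the form $y\mapsto\ell(yx)$ if and only if there is a form $\eta\in\Omega(M)$ with $\chi(a(\omega))=\int\omega\wedge\eta \bmod \mathbb Z$ for all $\omega$.*

**This contains the theorem of Bunke and Schick.** Their functor $X\mapsto\hat K([X/G])$ is constructed as a multiplicative differential extension with $\mathbb F=\mathbb C$. Its real subfunctor is one with $\mathbb F=\mathbb R$ [BS, §§2.5, 3.4].

In their model $a(\omega)=[\emptyset,-\omega]$. For the empty family, the formula defining their push-forward becomes, by Stokes' theorem,
$$\hat f_!\,a(\omega)=a\Bigl(g\mapsto\int_{M^g}(\hat A^c_g-d\sigma_g)\wedge\omega_g\Bigr).$$
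Their trace $\operatorname{Tr}_G$ is the average over $G$, so $\ell=\operatorname{Tr}_G(\hat f_!\,\cdot\,)^1$ is an integral. Thus (b) gives [BS, Theorem 4.15] in both the complex and the real case.

Part (a) also gives their identification of the flat theory [BS, Theorem 4.9]. Their comparison map is, by definition, $\Phi$ followed by isomorphisms of topologically defined groups.

## 3. A Moore space and the topological input

From now on, write $K=K(M)$ and let $T\subset K$ be the torsion ideal.

Fix $n\ge2$ and consider the lens space $L=S^3/\mu_n$. Let $Y_0\subset L$ be the image of the disc
$$D=\{(z_0,z_1)\in S^3: z_1\in[0,1]\}.$$
Let $S$ be the image of $\partial D$, and choose a base point $*\in S$. Then $Y_0$ is a 2-cell attached to the circle $S$ by a map of degree $n$.

The complement $L\setminus Y_0$ is an open 3-cell. Removing a small open ball in this cell from $L$ leaves a compact manifold $Y$ that deformation retracts onto $Y_0$. In particular, $Y$ has the real cohomology of a point. The group $G$ acts trivially on all these spaces.

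The Hopf map $q\colon Y\to\mathbb{CP}^1$ sends $S$ to a point and maps the open 2-cell homeomorphically onto the complement of that point. Let $b\in\tilde k^0(\mathbb{CP}^1)$ and $e\in k^1(S)$ be generators. Put
$$P=Y_0\setminus\{*\},\qquad \beta=q^*b\in k^0(P),\qquad h(X)=K(P\times X).$$
For compact $X$ we identify $h(X)$ with the kernel of restriction $K(Y\times X)\to K(\{*\}\times X)$.

The closed subset $S\setminus\{*\}\cong\mathbb R$ of $P$ has complement $\mathbb R^2$. Its exact sequence is
$$K(X)\xrightarrow{\ n\ }K(X)\xrightarrow{\ \beta\times\ }h(X)\xrightarrow{\ r\ }K(X)\xrightarrow{\ n\ }K(X), \tag{3}$$
where $r$ is defined by $z|_{S\times X}=e\times r(z)$.

Apply the non-equivariant version of (3) first to a point and then to $P$. This gives
$$k(P)=(\mathbb Z/n)\,\beta,\qquad k^0(P\times P)=(\mathbb Z/n)\,\beta\times\beta .$$
We identify both groups with $\mathbb Z/n$.

**Proposition 2.**

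*(i) $T^{m+1}=0$.*

*(ii) The form $\tau(yx)$ on $K/T$ is unimodular.*

*(iii) If $x\in K$ satisfies $\tau(zx)=0\in\mathbb Z/n$ for all $z\in h(M)$, then $x\in nK$.*

This proposition is purely topological. It is proved in §5.

## 4. Proof of Theorem 1

**Lemma 3.** *If $\eta\in\Omega(M)$ and $\int\omega\wedge\eta\in\mathbb Z$ for all $\omega\in\Omega(M)$, then $\eta=0$.*

*Proof.* Scaling $\omega$ shows that all these integrals vanish. They then vanish for every complex form $\omega$ on $\bigsqcup_g M^g$: we may average $\omega$ over $G$, and in the real case $\Omega(M)$ spans the invariant complex forms over $\mathbb C$. Hence $(\hat A^c-d\sigma)\wedge\eta=0$. By (C3), the first factor has nowhere vanishing degree-zero part, so it is invertible. ∎

**Lemma 4.** *If $u\in U(M)$ and $Tu=0$, then $Iu=0$.*

*Proof.* Fix $n\geq 2$. We first construct a flat lift of $\beta$. Choose an even lift $\hat b$ of $b$ whose curvature is an ordinary real 2-form $\nu$ of integral $\pm1$. Since $H^2(Y;\mathbb R)=0$, we can write $q^*\nu=d\alpha$. Stokes' theorem on $D$ gives $n\int_S\alpha=\pm1$, so
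$$\operatorname{ch}e=\pm n[\alpha|_S].$$
The class $\hat\beta=q^*\hat b-a(\alpha)$ is flat and lifts $\beta$. A point carries no odd forms, so (D1) shows that $\hat b$ restricts to zero on the point $q(S)$. Therefore
$$\hat\beta|_S=-a(\alpha),\qquad \hat\beta|_*=0 .$$

Now let $x=Iu$ and $z\in h(M)$. By (3), the class $t=r(z)$ is torsion, so $tu=0$. Hence $r(zx)=tx=I(tu)=0$. By (3) again,
$$zx=\beta\times y\quad\text{for some }y\in K .$$

Consider the flat class
$$w=zu-\hat\beta\times y\in U(Y\times M),$$
where $u$ is pulled back from $M$. We have $Iw=0$, so $w\in a(H(Y\times M))$. Since $H(Y\times M)=H(M)$, the class $w$ is pulled back from $M$. It vanishes on $\{*\}\times M$, so $w=0$.

Restrict this equation to $S\times M$. By (D3),
$$0=e\times(tu)+a(\alpha\wedge\operatorname{ch}y)=a(\alpha\wedge\operatorname{ch}y).$$
By (D1) and the decomposition $K(S\times M)=(1\times K)\oplus(e\times K)$, it follows that
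$$[\alpha]\wedge\operatorname{ch}y\ \in\ \operatorname{ch}K\ \oplus\ n[\alpha]\wedge\operatorname{ch}K .$$
Thus $\operatorname{ch}y\in n\operatorname{ch}K$. By (1), $n$ divides $\tau(y)$, and so $\tau(zx)=\tau(y)\beta=0$.

This holds for every $z$, so $x\in nK$ by Proposition 2(iii). Since $n$ is arbitrary and $K$ is finitely generated, $x=0$. ∎

**Proof of (a).** Let $U_0=U(M)\cap\ker I$. By (C1),
$$U_0\cong H(M)/\operatorname{ch}K\cong(K/T)\otimes\mathbb F/\mathbb Z .$$
For $c\in\mathbb F$ and homogeneous $x,y\in K$, axiom (D3) and equations (1) and (2) give
$$\Phi\bigl(a(c\operatorname{ch}x)\bigr)(y)=(-1)^{|y|}c\,\tau(yx)\mod\mathbb Z .$$
By Proposition 2(ii), $\Phi$ therefore maps $U_0$ isomorphically onto $\operatorname{Hom}(K/T,\mathbb F/\mathbb Z)$.

The kernel $N$ of $\Phi$ is a $K$-submodule of $U(M)$. Suppose $N\ne0$. By Proposition 2(i), there is a largest $j\ge0$ with $T^jN\ne0$. A nonzero $u\in T^jN$ satisfies $Tu=0$, so $u\in U_0$ by Lemma 4. This contradicts the injectivity of $\Phi$ on $U_0$. Hence $\Phi$ is injective.

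Finally, $U_0$ has index $|T|$ in $U(M)$, and $\operatorname{Hom}(K/T,\mathbb F/\mathbb Z)$ has index $|T|$ in $\operatorname{Hom}(K,\mathbb F/\mathbb Z)$. So the injection $\Phi$ is also surjective. ∎

**Proof of (b).** By (D3) and (2),
$$\ell(a(\omega)x)=\int\omega\wedge Rx\mod\mathbb Z. \tag{4}$$
Suppose $\ell(yx)=0$ for all $y$. Then $Rx=0$ by (4) and Lemma 3, so $x=0$ by (a). The left and right radicals agree, because the ring is graded-commutative and $\ell$ is supported in one parity. ∎

**Proof of (c).** Necessity is (4). Conversely, let $\chi$ and $\eta$ be given. Since $a$ kills exact forms, Stokes' theorem and Lemma 3 give $d\eta=0$. Since $a$ kills $\operatorname{ch}K$, we have $\int\operatorname{ch}y\wedge\eta\in\mathbb Z$ for all $y\in K$. Unimodularity gives $[\eta]\in\operatorname{ch}K$, so $\eta=Rx$ for some $x$.

By (4) and (D1), the character $y\mapsto\chi(y)-\ell(yx)$ factors through $K$. By (a), it equals $\Phi(u)$ for a flat class $u$. Then $x+u$ represents $\chi$. ∎

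## 5. Proof of Proposition 2

We use the classical Mayer–Vietoris proof of Poincaré duality.

### A cover, and the proof of (i)

Take the barycentric subdivision of an equivariant triangulation of $M$. Colour each vertex by the dimension of the simplex of which it is the barycentre. The action preserves colours, and no simplex has two vertices of the same colour.

Let $s_i\colon M\to[0,1]$ be the barycentric coordinate of colour $i$. Put $\varepsilon=1/(m+2)$ and
$$A_i=\{s_i\ge\varepsilon\},\qquad W_i=\{s_i>\varepsilon\}\qquad(0\le i\le m).$$
These sets are invariant. The $W_i$ cover $M$ because $\sum_i s_i=1$.

Let $J$ be a nonempty set of colours. The intersections $A_J=\bigcap_{i\in J}A_i$ and $W_J=\bigcap_{i\in J}W_i$ are disjoint unions of pieces $C\supset O$, one for each simplex with colour set $J$. The pieces $C$ and $O$ are the closed and open stars of that simplex, shrunk towards its barycentre $p$ by the factor $1-|J|\varepsilon$.

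Thus $C$ is a cone with apex $p$, equivariantly for the stabilizer $\Gamma$ of $p$, and $O$ is this cone without its base. We claim that
$$K(G\cdot C)=\operatorname{Rep}(\Gamma),\qquad K(G\cdot O)=\operatorname{Rep}(\Gamma)\,\lambda, \tag{5}$$
with $\lambda$ as in (C2).

The first equality is homotopy invariance. For the second, choose open metric balls $B',B$ about $p$ and a smaller open cone $O'$ with $B'\subset O'\subset B\subset O$. The inclusions $B'\subset B$ and $O'\subset O$ induce isomorphisms on $K_\Gamma$, because their complements are half-open cylinders. Hence $K_\Gamma(O')\to K_\Gamma(B)$ is both surjective and injective. So $K_\Gamma(B)\to K_\Gamma(O)$ is an isomorphism, which proves (5).

In particular, $K(A_i)$ is torsion-free. Every element of $T$ therefore vanishes on $A_i$ and comes from $K(M\setminus A_i)$, for each $i$. A product of $m+1$ elements of $T$ then comes from
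$$K\Bigl(\bigcap_i(M\setminus A_i)\Bigr)=K(\emptyset)=0 .$$
This proves (i).

### Duality mod $n$

A *pair* $(A,W)$ will mean invariant sets $W\subset A\subset M$ with $A$ closed and $W$ open. For an inclusion of pairs $(A,W)\subset(A',W')$, we define
$$\langle\ ,\ \rangle\colon h(A'\setminus A)\times h(W'\setminus W)\longrightarrow\mathbb Z/n\subset\mathbb Q/\mathbb Z. \tag{6}$$
Take the exterior product and restrict to the diagonal of $M$. The result lies in $K(P\times P\times(W'\setminus A))$. Extend it by zero to $P\times P\times M$, apply $\tau$, and take the component in $k^0(P\times P)=\mathbb Z/n$.

Call a pairing $E\times F\to\mathbb Q/\mathbb Z$ *perfect* if $E\to\operatorname{Hom}(F,\mathbb Q/\mathbb Z)$ is bijective. Call an inclusion of pairs *good* if (6) is perfect. Call a pair $(A,W)$ good if $(\emptyset,\emptyset)\subset(A,W)$ is good.

**Lemma 5.** *The pairing $h(M)\times h(M)\to\mathbb Z/n$ is perfect.*

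*Proof.* **Step 1: each $(A_J,W_J)$ is good.** By (3) and (5), both $h(G\cdot C)$ and $h(G\cdot O)$ are copies of $\operatorname{Rep}(\Gamma)/n$. By (C2),
$$\langle\beta\times\rho,\ \beta\times\rho'\lambda\rangle=\dim(\rho\otimes\rho')^\Gamma\mod n .$$
By Schur's lemma, this is a permutation matrix in the basis of irreducible representations.

**Step 2: if two of $(A,W)$, $(A',W')$ and the inclusion between them are good, so is the third.** Compare the periodic exact sequences
$$h(A'\setminus A)\to h(A')\to h(A)\xrightarrow{\ \delta\ }h(A'\setminus A),$$
$$h(W'\setminus W)\leftarrow h(W')\leftarrow h(W)\xleftarrow{\ \partial\ }h(W'\setminus W).$$
The functor $\operatorname{Hom}(-,\mathbb Q/\mathbb Z)$ is exact. By the five lemma, it suffices to show that corresponding arrows are adjoint up to sign. For restrictions and extensions by zero, this is naturality of the product.

For the boundary maps, take homogeneous $x\in h(A)$ and $y\in h(W'\setminus W)$. We suppress the factor $P\times P$. The product $xy$ is a class on $\Sigma=(A\cap W')\setminus W$. This set is closed in $W'$, with complement $(W'\setminus A)\sqcup W$.

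Boundary maps are natural and commute with exterior products. So the two components of the boundary of $xy$ are $\pm(\delta x)y$ on $W'\setminus A$ and $\pm x(\partial y)$ on $W$, with signs depending only on degrees. By exactness, their extensions by zero to $W'$ add up to zero. Hence $\langle\delta x,y\rangle=\pm\langle x,\partial y\rangle$.

**Step 3: unions.** For any two pairs $(A,W)$ and $(A',W')$, the inclusions
$$(A\cap A',\,W\cap W')\subset(A',W')\qquad\text{and}\qquad(A,W)\subset(A\cup A',\,W\cup W')$$
give the same pairing (6). Applying Step 2 twice, we see that if two pairs and their intersection are good, so is their union.

By induction, a finite union of pairs is good whenever every intersection of one or more of them is good. By Step 1, this applies to $(M,M)=\bigcup_i(A_i,W_i)$. ∎

The group $h(M)$ is finite by (3), so the pairing of Lemma 5 is perfect in both variables.

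### Proof of (iii)

We have $\langle z,\beta\times x\rangle=\tau(zx)$. If this vanishes for all $z$, then $\beta\times x=0$ by Lemma 5. By (3), $x\in nK$. ∎

### Proof of (ii)

We have $\langle\beta\times y,\beta\times x\rangle=\tau(yx)\bmod n$. By Lemma 5 and (3), the annihilator of $\beta\times K$ in $h(M)$ has order
$$[h(M):\beta\times K]=|\ker(n\colon T\to T)|=|T/nT| .$$
Since $\tau$ kills torsion, this annihilator contains $\beta\times T\cong T/nT$. It therefore equals $\beta\times T$.

Consequently, if $\tau(yx)\equiv0\bmod n$ for all $y\in K$, then $x\in T+nK$. So the Gram matrix of $\tau(yx)$ on $K/T$ is invertible modulo every prime, and its determinant is $\pm1$. ∎

This completes the proof of Proposition 2, and hence of Theorem 1.
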